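\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, left=3cm, right=2.5cm]{geometry}
\usepackage{enumitem}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\MN}{\mathcal{MN}}

\begin{document}

\title{Loops of polynomials realise the Morse--Novikov number of every link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The roots of a loop of monic complex polynomials without multiple roots form a closed braid, and the argument of the polynomials is a circle-valued function on its complement. We prove that for every link the loop can be chosen such that this function has the smallest number of critical points possible for any circle-valued Morse map, the Morse--Novikov number. More precisely, every connected Seifert surface $R$ is a level set of such an argument function with exactly $2h(R)$ critical points, where $h(R)$ is the handle number of $R$. The case $h(R)=0$ says that every fibered link is the closure of a P-fibered braid.
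\end{abstract}

\section{Introduction}\label{sec:intro}

Let $g_t$, $t\in S^1=\mathbb{R}/2\pi\mathbb{Z}$, be a smooth loop of monic complex polynomials of degree $n$ without multiple roots, and put $g(u,t)=g_t(u)$. We view $\mathbb{C}\times S^1$ as the complement of an unknot in $S^3$. The zeros of $g$ then form a closed braid on $n$ strands, and hence an oriented link $L$, which we call the link of the loop. Since $\arg g(r\rme^{\rmi\chi},t)$ tends to $n\chi$ as $r\to\infty$, the function $\arg g$ extends to $S^3\backslash L$ after a modification near infinity that creates no critical points.

Suppose that the critical points $c_1(t),\ldots,c_{n-1}(t)$ of each $g_t$ are distinct, and let $v_j(t)=g_t(c_j(t))$. The critical points of $\arg g$ are the points $(c_j(t),t)$ with
\begin{equation}\label{eq:turn}
\frac{\partial \arg v_j(t)}{\partial t}=0.
\end{equation}
Such a point is non-degenerate exactly when the second derivative of $\arg v_j$ is non-zero. If all of them are non-degenerate, we call $g_t$ a \textit{Morse loop}. Thus $\arg g$ has one critical point for each moment at which a critical value reverses its sense of rotation about the origin. Bode \cite{bode:sat} calls a braid \textit{P-fibered} if it comes from a loop for which $\arg g$ has no critical points.

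\begin{definition}[\cite{prw}]
A \textbf{Morse map} for an oriented link $L$ is a Morse function $S^3\backslash L\to S^1$ that equals the meridional angle in some tubular neighbourhood of $L$. The \textbf{Morse--Novikov number} $\MN(L)$ is the smallest number of critical points of a Morse map for $L$.
\end{definition}

Every Morse loop gives an upper bound for $\MN(L)$. The maps obtained in this way are very special, since they are harmonic on every disk of a braid fibration. We show that nothing is lost by this restriction.

\begin{theorem}\label{thm:mn}
Every oriented link $L$ is the link of a Morse loop $g_t$ such that $\arg g$ has exactly $\MN(L)$ critical points.
\end{theorem}

We can also prescribe a level set. The \textit{handle number} $h(R)$ of a connected Seifert surface $R$, due to Goda \cite{goda}, is the least number of 1-handles that have to be attached to each side of $R$ to leave a product as complement (see Section \ref{sec:handle}). Our main result is the following.

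\begin{theorem}\label{thm:main}
Let $R$ be a connected Seifert surface of an oriented link $L$. Then $L$ is the link of a Morse loop $g_t$ such that $\arg g$ has exactly $2h(R)$ critical points and the closure of one of its regular level sets is isotopic to $R$.
\end{theorem}

No assumption on the genus or the incompressibility of $R$ is made. A fiber surface has handle number zero, so we obtain an answer to the problem raised in the introduction of \cite{bode:sat}.

\begin{corollary}\label{cor:fibered}
Every fibered link is the closure of a P-fibered braid.
\end{corollary}

The minimal Morse maps can also be placed on the round sphere $S^3\subset\mathbb{C}^2$.

\begin{corollary}\label{cor:sphere}
For every oriented link $L$ there is a polynomial $Q$ in $u$, $v$ and $\overline{v}$ that vanishes transversally on $S^3$ along a link isotopic to $L$, such that $\arg Q$ is a Morse map on its complement in $S^3$ with exactly $\MN(L)$ critical points.
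\end{corollary}

Loops of polynomials were used to bound $\MN(L)$ from above by Bode and Dennis \cite{bodedennis} and by Bode and Hirasawa \cite{bodehirasawa}. Their bounds count sign changes in a braid word and are not sharp in general. Rudolph \cite{rudolph} showed that every Seifert surface can be braided, and Theorem \ref{thm:main} extends this from one surface to an optimal sweep of the whole link complement. Corollary \ref{cor:fibered} is Conjecture B in \cite{bodehsueh}. It has been proved for closures of homogeneous and T-homogeneous braids and for braid index at most three \cite{bode:real,bode:braided}, and for canonically fibered links \cite{bodehsueh}.

The proof borrows two ideas from the work on fibered links. We separate a link from its future braid axis as Bode and Hsueh do for their mutual arc presentations \cite{bodehsueh}. We also pass from singular foliations of disks to polynomials by following the saddle points, as in the work of Morton and Rampichini \cite{mortramp} and Bode \cite{bode:braided}. Two further ingredients are needed. First, we find the axis on a Heegaard surface that contains $L$, using Waldhausen's theorem. Second, a Morse map with critical points has compressible level sets, and compressions can produce additional solutions of Eq.~(\ref{eq:turn}). We exclude these by choosing the axis such that a prescribed family of arcs lies in its disks.

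Section \ref{sec:back} collects the background. The axis is constructed in Section \ref{sec:axis} and a Morse map adapted to it in Section \ref{sec:leaves}. Theorems \ref{thm:main} and \ref{thm:mn} are proved in Section \ref{sec:proof}. Section \ref{sec:cons} contains the proof of Corollary \ref{cor:sphere}, an application to simple branched covers and some examples.

\section{Background: Handle numbers, braided surfaces and chord diagrams}\label{sec:back}

\subsection{Handle numbers}\label{sec:handle}
A \textit{lens} over a Seifert surface $S$ of $L$ is an embedded copy of $S\times[-1,1]$ in which each segment over a point of $\partial S=L$ has been collapsed. Its \textit{slices} $S\times\{r\}$ are Seifert surfaces, and they turn positively around $L$ as $r$ increases. The two outermost slices are its \textit{faces}.

Let $R$ be connected and let $P$ be a lens with middle slice $R$ and faces $R^\pm$. A \textit{handle structure of size $h$} on $R$ consists of $2h$ disjoint 1-handles attached to $P$, with $h$ of them on each face, such that the following holds. If $Y$ is the union of $P$ and the handles, then the closure $W$ of $S^3\backslash Y$ is again a lens. We denote the faces of $W$ by $F^\pm$, where $F^\pm$ is obtained from $R^\pm$ by adding tubes. A positive meridian of $L$ runs through $Y$ from $F^-$ to $F^+$ and then through $W$ from $F^+$ to $F^-$. Handle structures always exist, and $h(R)$ is their smallest size \cite{goda}.

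\begin{theorem}[Pajitnov--Rudolph--Weber \cite{prw}, see also \cite{godapaj}]\label{thm:prw}
Every oriented link $L$ has a Morse map with $\MN(L)$ critical points and no local extrema, such that critical points of equal index have equal values and all regular level sets are connected.
\end{theorem}

For such a map the numbers of critical points of index 1 and 2 agree, because the link exterior has Euler characteristic zero. A level set just below the critical points of index 1 therefore has a handle structure of size $\MN(L)/2$.

\subsection{Braided surfaces}\label{sec:braided}
Let $A$ be an unknot and let $\varphi:S^3\backslash A\to S^1$ be its fibration, with closed fiber disks $D_t$. We orient $A$ as the boundary of $D_t$. A set is \textit{horizontal} if it lies in the interior of one disk $D_t$. Suppose that $L$ is a closed braid on $n$ strands, so that $\varphi$ increases along $L$. Let $S$ be a Seifert surface that $A$ meets transversally and only positively, and hence in $n$ points.

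The components of the sets $S\cap D_t$ are the \textit{leaves} of $S$. By our sign assumptions they can be oriented coherently such that they leave $L$ and arrive at $A$. In particular, a regular leaf is a circle or an arc from $L$ to $A$. A \textit{cross} is a leaf that consists of one saddle point and four legs, two coming from $L$ and two going to $A$. Its \textit{chord} is its pair of endpoints on $A$. Its \textit{sign} records whether the coorientations of $S$ and $D_t$ agree at the saddle.

We call $S$ \textit{braided} if all its leaves are regular arcs or crosses, with at most one cross in each disk. Such a surface consists of $n$ disks transverse to $A$ and one half-twisted band for each cross. It is determined up to isotopy by the cyclic sequence of the chords and signs of its crosses \cite{bennequin,rudolph,birman}. We call this sequence its \textit{band word}.

\subsection{Chord diagrams}
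We compactify $\mathbb{C}$ by a circle at infinity with angular coordinate $\chi$. A \textit{chord diagram of degree $n$} is a family of $n-1$ disjoint chords of this disk such that both endpoints of the $j$th chord satisfy $n\chi=\theta_j$, where $\theta_1,\ldots,\theta_{n-1}\in S^1$ are distinct.

Let $q$ be monic of degree $n$, with $n-1$ non-zero critical values of distinct arguments $\theta_j$. Two curves leave the $j$th critical point along which $\arg q=\theta_j$ and $|q|$ increases. We call them its \textit{outgoing legs}. They run to infinity, and together they form a chord diagram of degree $n$. The following is a standard form of Riemann's existence theorem (cf.\ \cite{thurston,bode:braided}). A polynomial is \textit{centred} if its roots sum to zero.

\begin{lemma}\label{lem:riemann}
For every chord diagram of degree $n$ and all $r_1,\ldots,r_{n-1}>0$ there is exactly one centred monic polynomial with this chord diagram and with critical values $r_j\rme^{\rmi\theta_j}$.
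\end{lemma}

\begin{proof}
The chords divide the disk into $n$ regions. The map $\chi\mapsto n\chi$ sends the arcs at infinity of each region to a closed loop of positive degree, so each of these degrees is one. Take one copy of $\mathbb{C}$ for each region. Slit the two copies adjacent to the $j$th chord along $\{r\rme^{\rmi\theta_j}:r\geq r_j\}$ and glue them crosswise. The result is a plane that covers $\mathbb{C}$ with degree $n$ and whose circle at infinity is the given one. The covering map is therefore a polynomial, unique up to an affine change of the variable. Exactly one choice of the variable makes it centred and monic and induces the coordinate $\chi$ at infinity. Conversely, cutting along the outgoing legs presents every polynomial with the given data in this way.
\end{proof}

We also use the theorem of Lyashko and Looijenga \cite{looijenga}. On the space of centred monic polynomials of degree $n$ with $n-1$ distinct critical values, the map to the set of critical values is a smooth covering of the configuration space of $n-1$ points in $\mathbb{C}$.

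\section{A braid axis on a Heegaard surface}\label{sec:axis}

Fix a handle structure of size $h$ on $R$. Both $Y$ and $W$ are handlebodies. Hence $\Sigma=F^+\cup F^-$ is a Heegaard surface of $S^3$ that contains $L$, and we may take it to be smooth along $L$. If its genus $k$ is zero, then $R$ is a disk, $h=0$ and the loop $g_t(u)=u$ proves Theorem \ref{thm:main}. From now on we assume $k\geq1$.

\begin{proposition}\label{prop:axis}
Let $\mathcal{A}$ be a finite family of disjoint arcs, each properly embedded in $F^+$ or $F^-$, whose union meets every component of $L$. Then there is an unknot $A$ with a fibration $\varphi$ such that:
\begin{enumerate}[label=(\roman*)]
\item $L$ is a closed braid, and the arcs of $\mathcal{A}$ are horizontal and lie in distinct disks.
\item $A\cap W$ is positively transverse to the slices of $W$. The set $A\cap Y$ consists of small half-meridians of $L$ away from the endpoints of $\mathcal{A}$, positively transverse to the slices of $P$.
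\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: A model for $\Sigma$.} In $S^3\subset\mathbb{C}^2$ let $A=\{v=0\}$ and $\varphi=\arg v$, and put $p(u)=u^k-\tfrac12$. The function $\arg(vp(u))$ defines an open book whose pages are disks with $k$ holes. Two opposite pages form the Heegaard surface
\begin{equation}
\{(u,v)\in S^3:\operatorname{Re}(vp(u))=0\}
\end{equation}
of genus $k$, which contains $A$. By Waldhausen's theorem \cite{waldhausen} any two Heegaard surfaces of $S^3$ of the same genus are isotopic. We may therefore assume that this surface is $\Sigma$. On the two pages we have
\begin{equation}\label{eq:graph}
\varphi=\pm\tfrac{\pi}{2}-\arg p(u).
\end{equation}

The interior of $D_0$ meets $\Sigma$ in the $k$ disjoint arcs $\ell_1,\ldots,\ell_k$ given by $\operatorname{Re}u^k=\tfrac12$. Each of them passes through one root of $p$. It thus joins one hole to $A$ in each page, so $A\cup\ell_1\cup\ldots\cup\ell_k$ cuts $\Sigma$ into two disks. A neighbourhood of $\ell_j$ in $\Sigma$ is a band of horizontal arcs from $A$ to $A$.

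\textit{Step 2: Positioning $L$ on $\Sigma$.} Let $A^*\subset\Sigma$ be a small perturbation of $A$ that crosses $A$ transversally, and so often that $\varphi$ varies by less than $1$ on each component of $A^*\backslash A$. We let $A^*$ pass each endpoint of each $\ell_j$ on the side of $A$ opposite to $\ell_j$. Prolong the arcs $\ell_j$ across $A$ until they reach $A^*$, and let $U\subset\Sigma$ be a thin regular neighbourhood of the union of $A^*$ and the prolonged arcs. Then $\Sigma\backslash U$ consists of two disks. Every component of $U\backslash A$ is either a band of horizontal arcs around some $\ell_j$, or a small disk near $A$ on which $\varphi$ varies by less than $1$.

Let $G$ be the union of $L$ and the arcs of $\mathcal{A}$. We move $G$ by an isotopy of $\Sigma$, carrying the handle structure along. First we push $G$ into $U$. Each arc of $\mathcal{A}$ has a disk neighbourhood that meets $G$ in a letter H. We shrink these disks and place them across $A$, away from the bands, such that all four legs of each H cross $A$ and the arc itself does not. Finally, we make $G$ transverse to $A$ and to a cross-section of each band, and stretch a neighbourhood of the cross-section over the whole band.

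Now every component of $G\backslash A$ is one of the following:
\begin{itemize}
\item a horizontal arc of $L$ in a band;
\item an arc of $L$ in a small disk;
\item two arcs of $L$ in a small disk, joined by one arc of $\mathcal{A}$.
\end{itemize}

\textit{Step 3: Separating $L$ from $A$.} At a point of $L\cap A$ choose positively oriented coordinates $(x,y,z)$ in which $\Sigma=\{z=0\}$, $L$ is the oriented $x$-axis and $A$ is the oriented $y$-axis. The meridional angles around $L$ and $A$ are $\arg(y+\rmi z)$ and $\arg(z+\rmi x)$, respectively. Push $L$ locally to $z=\delta>0$. Up to ambient isotopy this is the same as leaving $G$ in place and pushing $A$ to $z=-\delta$. Both $\arg(\delta+\rmi x)$ and $\arg(y-\rmi\delta)$ are increasing. So each of the two curves makes a positive half turn around the other (cf.\ \cite{bodehsueh}).

\textit{Step 4: Proof of (ii).} We use the description in which $A$ is pushed. It consists of disjoint arcs that lie alternately in $F^+$ and $F^-$, joined by small positive half-meridians of $L$. Those from $F^-$ to $F^+$ lie in $P$, and those from $F^+$ to $F^-$ lie in $W$. Push the arcs in $F^\pm$ slightly into $W$ and tilt them so that the slice parameter increases along them. This isotopy of $A$ misses $G$ and gives (ii).

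\textit{Step 5: Proof of (i).} We use the description in which $L$ is pushed. It suffices to achieve (i) by an isotopy of $G$ in $S^3\backslash A$, since we can then pull back $\varphi$ instead of moving $G$.

By Eq.~(\ref{eq:graph}), two distinct points of $\Sigma\backslash A$ with the same coordinate $u$ and $p(u)\neq0$ have values of $\varphi$ that differ by $\pi$. We can therefore change the $\varphi$-coordinate of points in the small disks by amounts less than $1$, keeping $u$ fixed, without creating intersections. In this way we make each of the components from Step 2 horizontal. The turns of $L$ around $A$ that connect these components stay positive, since their angles remain between $\pi-2$ and $\pi+2$.

Now $\varphi$ is non-decreasing along $L$. We tilt the horizontal arcs of $L$ by an arbitrarily small amount and smooth the corners, so that $\varphi$ has positive derivative along $L$. Each arc of $\mathcal{A}$ joins two different horizontal arcs of $L$, and these meet no other arc of $\mathcal{A}$. Hence the tilting can keep the arcs of $\mathcal{A}$ horizontal and move them into distinct disks.
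\end{proof}

\section{Controlling closed leaves}\label{sec:leaves}

\subsection{Two lemmas}
Let $A$, $\varphi$ and $S$ be as in Section \ref{sec:braided}. We call $S$ \textit{clean} if, for almost every $t$, every circle in $S\cap D_t$ bounds a disk in $S$. Regular closed leaves persist when $t$ varies, so in a clean surface all of them bound disks.

\begin{lemma}\label{lem:sandwich}
Suppose that $A$ is positively transverse to the slices of a lens. If both faces are clean, then every slice is clean.
\end{lemma}

\begin{proof}
Let $S$ be an inner slice. For almost every $t$ the disk $D_t$ is transverse to $S$ and to both faces, and all circles in which it meets a face are null-homotopic in that face. A circle $\gamma\subset S\cap D_t$ bounds a disk $\Delta\subset D_t$. The arc leaves of $S$ and of the faces end on $A$ and cannot cross $\gamma$. Thus $\Delta$ misses $L$ and meets the faces only in circles. Capping off the outermost of these circles in the faces shows that $\gamma$ is null-homotopic in the lens. Hence it is null-homotopic in $S$, and so it bounds a disk there.
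\end{proof}

The second lemma will be applied to $\varphi$ on a Seifert surface, marked at the points of $A$, and to a Morse map on a disk $D_t$, marked at the points of $L$. Leaves and crosses are defined as before.

\begin{lemma}\label{lem:count}
Let $S$ be a compact connected oriented surface with non-empty boundary and $n$ marked interior points. Let $\psi$ be a circle-valued Morse function on the complement of the marked points, with distinct critical values. Assume that its leaves are radial at the marked points and transverse to $\partial S$, and that they can be oriented coherently so as to leave the marked points and arrive at $\partial S$. If every regular closed leaf bounds a disk in $S$, then there are exactly $n-\chi(S)$ crosses.
\end{lemma}

\begin{proof}
A leaf through a saddle is a cross, a figure eight, or an arc with one loop attached. In the last case the loop joins two adjacent legs of the saddle, and the sector between these legs contains regular closed leaves parallel to the loop. So the loop bounds a disk, which we call a \textit{bubble}. The bubble lies on the side of this sector, because the remaining part of the leaf reaches $\partial S$.

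A leaf that reaches $\partial S$ cannot enter the interior of a bubble. Hence the bubbles are disjoint and contain no marked points. The union of the leaves that do not reach $\partial S$ is open, and its frontier consists of the loops above. Since $S$ is connected, this union is the union of the open bubbles.

Inside a bubble the number of extrema exceeds the number of saddles by one. This excess is cancelled by the saddle on its boundary. The Poincar\'e--Hopf formula now gives $\chi(S)=n-\#\{\text{crosses}\}$.
\end{proof}

\subsection{An adapted Morse map}
For a Morse map $f$ we write $F_\theta=L\cup f^{-1}(\theta)$.

\begin{proposition}\label{prop:morse}
After an isotopy of $R$ there are an axis $(A,\varphi)$, with respect to which $R$ is braided, and a Morse map $f$ for $L$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $f$ has positive derivative along $A$.
\item $f$ has exactly $2h$ critical points, all on $F_0$. Near each of them $f=\pm(y^2+\tau^2-x^2)$ in coordinates $(x,y,\tau)$, where $\tau$ differs from $\varphi$ by a constant.
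\item The leaves of $F_0$ are regular arcs and crosses, with at most one cross in each disk. One cross passes through each critical point of $f$. The others are the crosses of $R$.
\item For $\theta\neq0$ the surface $F_\theta$ is diffeomorphic to $F^+$ and clean.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: The arcs.} In each of $R^+$ and $R^-$ choose arcs that miss the feet of the handles and cut the surface into a disk. Inside these disks join the feet to $L$ by disjoint paths. For each of the $2h$ handles, its two paths and a segment along the handle form an arc $\alpha_j$ in $F^+$ or $F^-$. We take all endpoints to be distinct, and apply Proposition \ref{prop:axis} to the cutting arcs together with the arcs $\alpha_j$. Let $\alpha_j\subset D_{t_j}$. After a perturbation of $\varphi$ near a compact subset of $R\backslash(L\cup A)$, the function $\varphi|_R$ is Morse, and its critical values are distinct and differ from the values $t_j$.

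For all but finitely many $t$, a circle in $R^\pm\cap D_t$ misses the cutting arcs, because these are horizontal. It therefore lies in a disk in $R^\pm$. So $R^+$ and $R^-$ are clean, and $R$ is clean by Lemma \ref{lem:sandwich}.

\textit{Step 2: Horizontal handles.} Inside $D_{t_j}$ slide the endpoints of $\alpha_j$ slightly from $L$ into $R$. The resulting horizontal arc $\gamma_j$ meets $R$ only in its endpoints, and these lie on two different arc leaves. The arc $\gamma_j$ is isotopic to the core of the $j$th handle, prolonged through $P$ to $R$. The isotopy slides its endpoints along the paths chosen in Step 1, and it misses $A$ by Proposition \ref{prop:axis}(ii). We move the handle structure by an ambient isotopy that preserves $R$ and fixes $L\cup A$, and may then assume that the prolonged cores are the arcs $\gamma_j$.

\textit{Step 3: Removing the bubbles of $R$.} Consider a bubble of $R$ whose loop lies in $D_{t_*}$. It has a disk neigh\-bour\-hood $E\subset R$ bounded by two short transversals and two leaf segments in $D_{t_*-\eta}$ and $D_{t_*+\eta}$. One segment passes the saddle directly, and the other runs around the loop.

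The loop bounds a disk in $D_{t_*}$ that misses $L$ and whose interior meets $R$ only in closed leaves, hence only in bubbles. As $t$ runs from $t_*-\eta$ to $t_*+\eta$, move one segment to the other across this disk. This sweeps out a disk $E'$ with $\partial E'=\partial E$ that is transverse to all $D_t$.

Do this for every bubble. For small $\eta$ the disks $E'$ are disjoint, and their interiors miss the connected set
\[
\Bigl(R\backslash\bigcup\operatorname{int}E\Bigr)\cup A\cup\bigcup\gamma_j.
\]
The exterior of this set is irreducible. So the two systems of disks $E$ and $E'$ are isotopic in it. We move $R$ and its handle structure by this isotopy. Afterwards $R$ is braided.

\textit{Step 4: The map $f$.} Near $\gamma_j$ choose coordinates $(x,y,\tau)$ with $\tau=\varphi-t_j$, in which $R=\{x=\pm1\}$ and $\gamma_j=\{|x|\leq1,\ y=\tau=0\}$. Replace the two sheets of $R$ by $x=\pm\rho(y,\tau)$. Here $\rho=\sqrt{y^2+\tau^2}$ near the origin, $0<\rho\leq1$ elsewhere, and $\rho=1$ outside a small neighbourhood of the origin. Doing this for all $j$ produces a surface $F_0$ with $2h$ cone points. In $D_{t_j}$ two different arc leaves have become one cross, and all other leaves keep their type. Thus $F_0$ is as in (c).

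Near $F_0$ choose a function $f$ with zero set $F_0$ that induces the coorientation of $R$, equals the meridional angle near $L$, equals $\pm(y^2+\tau^2-x^2)$ near the cone points and has no other critical points. For small $\varepsilon>0$ the set $L\cup\{|f|\leq\varepsilon\}$ is, like $Y$, a regular neighbourhood of $R\cup\bigcup\gamma_j$ pinched along $L$, up to an isotopy that shortens the arcs $\gamma_j$. Both sets meet $A$ in one short arc around each point of $A\cap R$. They are therefore related by an isotopy that fixes $L$ and preserves $A$.

By Proposition \ref{prop:axis}(ii), the complement of $\{|f|<\varepsilon\}$ is thus a lens whose slices are positively transverse to $A$. Its slice parameter, rescaled to $[\varepsilon,2\pi-\varepsilon]$, extends $f$ to a Morse map that satisfies (a) and (b).

Every leaf of $F_0$ is a tree with at most one saddle. For $\varepsilon$ small enough, the surfaces $F_\theta$ with $|\theta|\leq\varepsilon$ therefore have no closed leaves. The other level sets are slices of the lens with faces $F_{\varepsilon}$ and $F_{-\varepsilon}$, and are clean by Lemma \ref{lem:sandwich}. This proves (d).
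\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $A$, $\varphi$ and $f$ be as in Proposition \ref{prop:morse}, and let $n$ be the number of strands of $L$. By (a) we can parametrise $A$ by an angle $\chi$ with $f=n\chi$.

\subsection{The motion of the crosses}
Consider the one-parameter family of functions $f|_{D_t}$. Its \textit{graphic} is the set of pairs $(t,\theta)$ such that $\theta$ is a critical value of $f|_{D_t}$. There are no critical points near $L\cup A$. By (b) and (c) we can choose $\varepsilon$ so small that, in the range $|\theta|\leq\varepsilon$, all critical points of the family are non-degenerate and the graphic has no double points.

We perturb $f$ on $\{|f|>\varepsilon\}$, away from $L\cup A$, so that the family is generic in the sense of Cerf \cite{cerf}. Property (d) is preserved by Lemma \ref{lem:sandwich}. The graphic now consists of smooth branches with finitely many cusps and transverse double points. We may assume that these exceptional points have pairwise distinct values of $t$ and of $\theta$, and that none of them lies at a value of $t$ for which $F_0\cap D_t$ contains a cross. All other values of $t$, and all other non-zero values of $\theta$, are called \textit{generic}.

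At a critical point of $f|_{D_t}$ we have $\mathrm{d}f=\kappa\,\mathrm{d}\varphi$, where $\kappa$ is the slope $\mathrm{d}\theta/\mathrm{d}t$ of the corresponding branch. So the slope vanishes only at the $2h$ critical points of $f$, where the branch is $\theta=\pm\tau^2$. At any other cross the sign of the slope is the sign of the cross.

Every closed curve in $D_t$ bounds a disk, and $F_\theta$ is clean. Lemma \ref{lem:count} thus applies in both directions. For generic $t$ and $\theta$ it gives
\begin{equation}\label{eq:counts}
\#\{\text{crosses in }D_t\}=n-1,\qquad \#\{\text{crosses in }F_\theta\}=n-\chi(F^+).
\end{equation}
In particular, for generic $t$ the chords of the crosses in $D_t$ form a chord diagram $\mathcal{C}_t$ of degree $n$.

\begin{lemma}\label{lem:motion}
The values of $f$ on the crosses of $D_t$ are given by continuous, piecewise smooth functions $\theta_1(t),\ldots,\theta_{n-1}(t)$, which are permuted when $t$ increases by $2\pi$. They have the following properties.
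\begin{enumerate}[label=(\roman*)]
\item At each of the $2h$ critical points of $f$, one of them has the form $\pm\tau^2$. Everywhere else their left and right derivatives are non-zero and of the same sign.
\item They coincide only at finitely many transverse crossings of two of them. Away from these the chords move continuously.
\item At a crossing there are two possibilities. Either the two chords tend to chords with four distinct endpoints, and both move continuously. Or there are three distinct points $a,b,c\in A$ such that one chord moves continuously through $\{b,c\}$, while the other jumps from $\{a,b\}$ to $\{a,c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a branch of the graphic, the type of the singular leaf can change only at a cusp or a double point. The leaf over a cusp has at most one endpoint on $A$, so there are no crosses near it. If the two critical points over a double point lie on different leaves, both leaves keep their type. When both are crosses, this is the first possibility in (iii).

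It remains to consider a double point $(t_0,\theta_0)$ with two saddles on one leaf $\Lambda$. The number $m$ of endpoints of $\Lambda$ on $A$ is at most three. If $m\leq1$, there are no crosses near $\Lambda$.

Suppose that $m=2$. Two crosses near $\Lambda$ in one disk $D_t$, $t\neq t_0$, would lie on different levels of $f$. Their chords would differ by a small rotation of $A$ and would therefore intersect, which is impossible. By the first count in Eq.~(\ref{eq:counts}), either there is no cross near $\Lambda$, or there is exactly one for $t<t_0$ and exactly one for $t>t_0$. In the second case its chord moves continuously, but its saddle may pass from one branch of the graphic to the other. If the slopes before and after $t_0$ had opposite signs, the number of crosses in $F_\theta$ would change by two as $\theta$ passes $\theta_0\neq 0$. This contradicts the second count in Eq.~(\ref{eq:counts}). So the slopes have the same sign.

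Suppose that $m=3$. Then $\Lambda$ is a tree. When it is oriented from $L$ to $A$, one of its edges runs from one saddle $s$ to the other saddle $s'$. The second outgoing leg of $s$ ends at a point $a\in A$, and the outgoing legs of $s'$ end at points $b$ and $c$. For $t\neq t_0$ near $t_0$ both saddles lie on crosses, and the chord of $s'$ moves continuously. The leg of $s$ that runs into $s'$ at time $t_0$ passes it on one side or the other according to the sign of $f(s)-f(s')$. This sign changes at $t_0$, so the endpoint of the leg jumps between $b$ and $c$. This is the second possibility in (iii).

Finally, every critical point of $f$ lies on a cross by Proposition \ref{prop:morse}(c). This completes the proof of (i).
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply the above to a handle structure of size $h=h(R)$, and assume that $t=0$ is generic. Choose smooth positive functions $r_j(t)$ that are permuted like the $\theta_j(t)$ and satisfy one condition at each crossing $\theta_i(t_0)=\theta_j(t_0)$. We require $r_i(t_0)\neq r_j(t_0)$, and if one of the two chords jumps, then it must have the smaller radius. The numbers
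\begin{equation}
v_j(t)=r_j(t)\rme^{\rmi\theta_j(t)},\qquad j=1,\ldots,n-1,
\end{equation}
are distinct and non-zero for all $t$.

Let $g_0$ be the polynomial with chord diagram $\mathcal{C}_0$ and critical values $v_j(0)$ given by Lemma \ref{lem:riemann}. The path of critical values lifts to a path $g_t$, $t\in[0,2\pi]$, of centred monic polynomials. They have no multiple roots, since $v_j(t)\neq0$.

\textbf{Claim:} For generic $t$ the chord diagram of $g_t$ is $\mathcal{C}_t$.

Between crossings, the endpoints of the $j$th chord in either diagram are continuous solutions of $n\chi=\theta_j(t)$. So the diagrams stay equal there. Suppose that they are equal just before a crossing at $t_0$, with $r_i(t_0)<r_j(t_0)$. The outgoing legs of the critical point $c_j(t)$ of $g_t$ cover the ray $\{r\rme^{\rmi\theta_j(t)}:r\geq r_j(t)\}$. This ray contains no other critical value for $t$ near $t_0$, so the $j$th chord of $g_t$ moves continuously.

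If no outgoing leg of $c_i(t_0)$ runs into $c_j(t_0)$, then the $i$th chord moves continuously too, and the four endpoints at time $t_0$ are distinct. Otherwise exactly one leg does, because a level set of $\arg g_{t_0}$ contains no closed curve. This leg passes $c_j(t)$ on opposite sides for $t<t_0$ and $t>t_0$. Its endpoint therefore jumps from one end of the $j$th chord to the other, while the second leg of $c_i(t)$ moves continuously.

So the chords of $g_t$ obey the same two rules as in Lemma \ref{lem:motion}(iii). Which rule applies can be read off before the crossing, from whether two endpoints converge to each other. By our choice of the radii, it is the same chord that jumps in both diagrams. This proves the claim.

By the claim and the uniqueness in Lemma \ref{lem:riemann}, we have $g_{2\pi}=g_0$. We now change the functions $\theta_j$ slightly. First we round their corners, keeping the derivative non-zero, which is possible by Lemma \ref{lem:motion}(i). Then we replace each of the $2h$ pieces $\pm\tau^2$ by $\pm(\tau^2+\delta(\tau))$. Here $\delta\geq0$ is a $C^1$-small bump function that is constant and positive near $\tau=0$, so no new zeros of the derivative arise. These small homotopies of the critical values lift to a homotopy of the loop.

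The result, still denoted by $g_t$, is a smooth loop for which Eq.~(\ref{eq:turn}) has exactly $2h$ solutions, all with non-zero second derivative. Thus $g_t$ is a Morse loop, $\arg g$ has exactly $2h$ critical points, and $0$ is a regular value.

The closure $R'$ of $\{\arg g=0\}$ is a braided Seifert surface for the link of the loop. It has one cross for each solution of $\theta_j(t)=0$. By Proposition \ref{prop:morse}(c) these solutions correspond precisely to the crosses of $R$, and the loop has not been changed near them. The chords agree by the claim, and the signs agree because both are the sign of $\theta_j'(t)$. So $R'$ and $R$ have the same band word and are isotopic. In particular, the link of the loop is $\partial R=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mn}]
By Theorem \ref{thm:prw} there is a connected Seifert surface $R$ with $2h(R)\leq\MN(L)$. Theorem \ref{thm:main} gives a Morse loop whose argument has $2h(R)$ critical points. This argument extends to a Morse map for $L$ with the same critical points, so $2h(R)=\MN(L)$.
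\end{proof}

\section{Consequences and examples}\label{sec:cons}

\subsection{Morse maps on the round sphere}
We use the rescaling of Bode and Dennis \cite{bodedennis}.

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
Let $g_t$ be the loop from Theorem \ref{thm:mn}. Its link and the number of critical points of its argument do not change under $C^2$-small perturbations. We may thus assume that $g_t(u)=u^n+\sum_{i<n}a_i(\rme^{\rmi t},\rme^{-\rmi t})u^i$ with polynomials $a_i$. For $\lambda>0$ put
\begin{equation}
Q_\lambda(u,v)=u^n+\sum_{i<n}\lambda^{n-i}a_i(v,\overline{v})u^i.
\end{equation}

Fix a large constant $C$. On the part of $S^3$ where $|u|\geq C\lambda$, the polynomial $Q_\lambda$ does not vanish and $u\,\partial_uQ_\lambda/Q_\lambda$ is close to $n$. Hence $\arg Q_\lambda$ has positive derivative with respect to $\arg u$ there. On the remaining solid torus use the coordinates $(w,t)$ given by $u=\lambda w$ and $v=\sqrt{1-\lambda^2|w|^2}\,\rme^{\rmi t}$, with $|w|\leq C$. As $\lambda\to0$, the functions $\lambda^{-n}Q_\lambda$ converge smoothly to $g(w,t)$. The zeros of $g$ are transverse and the critical points of $\arg g$ are non-degenerate. So $Q=Q_\lambda$ has the required properties for small $\lambda$.
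\end{proof}

\subsection{Simple branched covers}
Montesinos and Morton \cite{morton} asked whether every fibered link and the unknot arise as the preimages of two braid axes of the branch set of one simple branched cover $S^3\to S^3$. The following is a version of this statement for arbitrary Seifert surfaces.

\begin{corollary}\label{cor:cover}
For every connected Seifert surface $R$ there are a simple branched cover $\pi:S^3\to S^3$ with branch link $K$, and a Hopf link $\alpha\cup\beta$ disjoint from $K$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\beta$ is a braid axis of $K$ and $\pi^{-1}(\beta)$ is an unknot;
\item $K$ is tangent to the fiber disks of $\alpha$ at exactly $2h(R)$ points, and the preimage of one of these disks is isotopic to $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take the loop constructed in Section \ref{sec:proof}, whose critical values are distinct. As explained in \cite[Section 2.2]{bode:sat}, the map $(u,t)\mapsto(g_t(u),t)$ extends to a simple branched cover of $S^3$, branched over the closed braid $K$ of critical values. The circle $\beta$ at infinity is the axis of $K$, and its preimage is the circle at infinity. The fiber disks of $\alpha=\{0\}\times S^1$ are the level sets of the argument of the first coordinate. Their preimages are the level sets of $\arg g$, and their tangencies with $K$ are the solutions of Eq.~(\ref{eq:turn}).
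\end{proof}

For a fiber surface there are no tangencies, so $\alpha$ is a second braid axis of $K$. This answers the question of Montesinos and Morton.

\subsection{Some examples}\ \\

\textbf{Example 1:} The loop $g_t(u)=u^2-\rme^{\rmi\sin t}$ has the unlink of two components as its link. Its only critical value reverses direction at $t=\pm\pi/2$. The unlink is not fibered and Morse--Novikov numbers are even, so this loop is optimal.

\textbf{Example 2:} Theorem \ref{thm:mn} is a statement about links, and the braid cannot be prescribed. Morton found a braid on four strands that closes to the unknot and is not exchangeable, so that it is not P-fibered (see \cite{bode:braided}). Every loop that represents this braid has critical points, although the Morse--Novikov number of its closure is zero.

\ \\
Two questions are not settled here. The number of strands in our construction is the number of intersections of $L$ with $A$ on the Heegaard surface. It depends on the isotopy provided by Waldhausen's theorem, and we give no bound for it. Furthermore, the closure of the square of a P-fibered braid is real algebraic \cite{bode:real}. By Corollary \ref{cor:fibered}, every fibered link is therefore the quotient of a real algebraic link by a rotation of order two. The conjecture of Benedetti and Shiota \cite{benedetti} asks for the link itself to be real algebraic, and our arguments do not prove this.

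\end{document}
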